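\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Finite group schemes are complete intersections]
{Finite group schemes are \\ noncommutative complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a field of characteristic $p>0$. Following Kirkman,
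Kuzmanovich and Zhang \cite{KKZ1}, a connected graded algebra is a
{\it classical complete intersection} (or {\it cci}) if it is a
noetherian Artin-Schelter regular (or AS regular) algebra modulo a
regular normal sequence. They prove in \cite{KKZ2} that the
invariants of $k_{-1}[x_1,\ldots,x_n]$ under the symmetric and
alternating groups are ccis in characteristic zero, by building the
regular algebra one Ore extension at a time. As they observe in
\cite{KKZ1}, there are few general tools for deciding which algebras
are ccis. One of their reasons for wanting to know is the cohomology
of Hopf algebras. In this paper we prove that {\it every finite
dimensional connected graded cocommutative Hopf algebra is a cci}
[Theorem \ref{thm4.2}]. This comes from a construction that needs no
grading. It presents the group algebra $kG$ of any infinitesimal
group scheme as a factor of a noetherian Hopf domain of finite global
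dimension, with an explicit kernel [Theorem \ref{thm3.3}].

The commutative counterpart is classical. By Borel's theorem a finite
dimensional connected graded commutative Hopf algebra over a perfect
field is a tensor product of truncated polynomial rings \cite{MM}, and
the coordinate ring $\cO(G)$ of any finite group scheme is a factor of
$\cO(GL_n)$. On the cocommutative side the model is the map
$U(\mathfrak g)\to u(\mathfrak g)$ onto a restricted enveloping
algebra, whose kernel is generated by the central elements
$x^p-x^{[p]}$. This accounts for the group schemes of height one.

In greater height, divided powers get in the way. Friedlander and
Parshall asked for an analogue of the height one theory for higher
Frobenius kernels \cite[5.4]{FP}. The higher enveloping algebras of
Kaneda-Ye \cite{KY} and Westaway \cite{We} give one analogue, but they
contain the group algebra of the preceding Frobenius kernel and so are
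not domains. Negron and Pevtsova \cite{NP} developed support theory
for the {\it integrable} Hopf algebras, which are the fibers of
noetherian Hopf algebras of finite global dimension over smooth
central coideal subalgebras. They expect the second Frobenius kernel
of $GL_n$ to lie outside this class. Brown and Zhang ask a related
question about which finite dimensional Hopf algebras are factors of
iterated Hopf Ore extensions \cite[Question 9.13]{BZ}.

We construct an enveloping algebra of every height $r$ that is a
filtered deformation of a polynomial ring [Theorem \ref{thm2.3}]. For
$GL_n$ it is dual to the group of matrices $1+X$, where the entries of
$X$ are Witt vectors killed by the $r$th power of Frobenius. The
kernel of the map to the Frobenius kernel is removed in $r$ steps, each
governed by a Frobenius twist of the adjoint representation. For
unipotent groups this gives a sequence in which each element is
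central modulo its predecessors. A sequence of central elements need
not exist [Example \ref{ex4.4}], so the flexibility in the definition
of \cite{KKZ1} is needed.

There are three further consequences. Graded crossed products of
noetherian AS regular algebras by the Hopf algebras above are ccis
[Corollary \ref{cor4.3}]. Over an algebraically closed field,
{\it every finite dimensional cocommutative Hopf algebra is a factor
of a noetherian Hopf domain that has finite global dimension and is
finite over its center} [Theorem \ref{thm5.1}]. This extends to finite
group schemes the Auslander-Kuranishi theorem that every finite group
is a factor of a torsion-free crystallographic group \cite{AK}.
Finally, every finite dimensional local commutative Hopf algebra acts
faithfully on an AS regular algebra with AS regular fixed subring
[Theorem \ref{thm5.2}].

The additive case of the construction is a form of Cartier duality for
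Witt vectors \cite{De}. In height one it is the identification of the
kernel of the Witt vector Frobenius with the divided power hull of
$\mathbb G_a$, used by Drinfeld \cite[Lemma 3.2.6]{Dr} and Bhatt-Lurie
\cite{BL}. Witt vectors also underlie Dodd's rings of differential
operators \cite{Do}. Our results concern positive characteristic, and
they do not address the Kac-Watanabe-Gordeev conjecture of
\cite{KKZ2}. The table below compares the known cases with the new
one, for an infinitesimal group scheme $G$.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
 & $\cO(G)$ & $kG$, height one & $kG$, any height\\ \hline
Regular Hopf domain mapping onto it & $\cO(GL_n)$ & $U(\mathfrak g)$ & $R_G$\\ \hline
Being a cci, if connected graded & Always & Always & Always\\ \hline
A central sequence suffices & Always & Always & Not always\\ \hline
\end{tabular}
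\end{center}
\medskip

\section{Definitions and basic properties}

A graded algebra $A=\bigoplus_{i\geq 0}A_i$ is {\it connected} if
$A_0=k$. We write $H_A(t)$ for its Hilbert series.

\begin{definition}
\label{def1.1}
Let $A$ be an algebra, assumed connected graded in (1) and (3).
\begin{enumerate}
\item
$A$ is {\it AS regular} of dimension $n$ if it has finite
Gelfand-Kirillov dimension and global dimension $n$, and if on each
side $\Ext^i_A(k,A)$ is zero for $i\neq n$ and one dimensional for
$i=n$.
\item
A sequence $\Omega_1,\ldots,\Omega_c$ in $A$ is {\it regular normal}
if each $\Omega_i$ is a normal non-zero-divisor in
$A/(\Omega_1,\ldots,\Omega_{i-1})$. It is {\it regular centralizing} if
each $\Omega_i$ is moreover central in that factor ring.
\item
\cite[Definition 1.3]{KKZ1}
$A$ is a {\it cci} if it is a noetherian AS regular algebra modulo a
regular normal sequence of homogeneous elements of positive degree.
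\end{enumerate}
\end{definition}

Our Hopf algebras are ordinary ones, so no sign rule is attached to a
grading. We write $\Delta(h)=\sum h_1\otimes h_2$ for the coproduct,
$\varepsilon$ for the counit, $S$ for the antipode and $K^+$ for the
augmentation ideal of $K$. A Hopf algebra is {\it irreducible} if its
coradical is $k$. Every irreducible bialgebra has an antipode.

The finite dimensional cocommutative Hopf algebras are the group
algebras $kG=\cO(G)^*$ of finite group schemes. We call $G$
{\it infinitesimal} if $\cO(G)$ is local and {\it unipotent} if $kG$ is
local. If $kG$ is connected graded, then $G$ is both.

\begin{lemma}
\label{lem1.2}
Let $R$ be an irreducible cocommutative Hopf algebra.
\begin{enumerate}
\item
\cite{Ra} $R$ is free on each side over any Hopf subalgebra.
\item
\cite{Ne}, \cite[Theorem 3.4.6]{Mo}
If $\pi:R\to R'$ is a surjective Hopf algebra map, then the Hopf kernel
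$K=\{h\mid \sum h_1\otimes\pi(h_2)=h\otimes 1\}$ is a Hopf subalgebra,
and $\ker\pi=K^+R=RK^+$.
\item
If $R$ is connected graded and is a polynomial ring in finitely many
variables, then so is every graded Hopf subalgebra $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(3) By part (1), $R$ is free over $Q$. Hence $Q$ is noetherian, and a
free resolution of $k$ of finite length over $R$ is also one over $Q$.
A commutative noetherian connected graded algebra with this property
is a polynomial ring.
\end{proof}

\begin{lemma}
\label{lem1.3}
Let $\cO$ be a commutative Hopf algebra with a connected algebra
grading $\cO=\bigoplus\cO_n$, where $\dim\cO_n<\infty$. Assume that
$\varepsilon(\cO_n)=0$ for $n>0$ and that
$$\Delta(\cO_n)\subset\bigoplus_{i+j\geq n}\cO_i\otimes\cO_j.$$
Let $\Delta_0$ be the degree preserving component of $\Delta$. Then
$\cO^\vee=\bigoplus\cO_n^*$ is an irreducible cocommutative Hopf
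subalgebra of the finite dual of $\cO$. It is filtered by the spaces
$\cF_n=\bigoplus_{i\leq n}\cO_i^*$, and $\gr\cO^\vee$ is the graded
dual of $(\cO,\Delta_0)$.
\end{lemma}

\begin{proof}
The product of $\cO$ makes $\cO^\vee$ a connected graded cocommutative
coalgebra, hence an irreducible one. If $u\in\cO_i^*$ and
$v\in\cO_j^*$, then $uv=(u\otimes v)\Delta$ vanishes on $\cO_n$ for
$n>i+j$, and it equals $(u\otimes v)\Delta_0$ on $\cO_{i+j}$. So
$\cO^\vee$ is a filtered subbialgebra of the finite dual with the
stated associated graded.
\end{proof}

Next we recall the Witt vectors \cite[Chapter II, \S 6]{Se}. For a
commutative $k$-algebra $T$, the ring $W(T)$ consists of sequences
$a=(a_0,a_1,\ldots)$ in $T$. It is an algebra over
$\mathbb Z_p=W(\mathbb F_p)$, and $a\mapsto a_0$ is a ring map. Put
$$Fa=(a_0^p,a_1^p,\ldots),\qquad Va=(0,a_0,a_1,\ldots),\qquad
[x]=(x,0,0,\ldots).$$
Then $F$ is a $\mathbb Z_p$-algebra map, $V$ is additive, and
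\begin{equation}\label{E1.3.1}\tag{E1.3.1}
FV=VF=p,\qquad a\,V(b)=V(F(a)\,b),\qquad
[x]\,a=(xa_0,x^pa_1,x^{p^2}a_2,\ldots).
\end{equation}
The ring $W(T)$ is complete for the ideals $V^nW(T)$, and
$a=\sum_m V^m[a_m]$. If $m$th coordinates are given {\it weight}
$p^m$, then the $m$th coordinate of $a+b$ is a homogeneous polynomial
of weight $p^m$. For $r\geq 0$ we have the ideal
$$I_r(T)=\ker F^r=\{a\in W(T)\mid a_m^{p^r}=0\text{ for all }m\}.$$

Throughout, $\Phi=\Phi(X,Y)$ is a $d$-dimensional formal group law over
$\mathbb Z_p$, not necessarily commutative. Thus $\Phi$ is a $d$-tuple
of power series, and every monomial of $\Phi(X,Y)-X-Y$ involves both
$X$ and $Y$. The conjugate of $X$ by $Y$ has the form
\begin{equation}\label{E1.3.2}\tag{E1.3.2}
\Ad(Y)X+(\text{terms of degree at least two in }X)
\end{equation}
for a $d\times d$ matrix $\Ad(Y)$ of power series. For $r\geq1$ the
$r$th {\it Frobenius kernel} is the group scheme
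$$\Phi_r(T)=\{x\in T^d\mid x^{p^r}=0\}$$
with product $\Phi$. Here and below, powers, $F$, $V$ and $[\ ]$ are
applied to tuples entry by entry.

\begin{example}
\label{ex1.4}
The law $\Phi(X,Y)=X+Y+XY$ on $n\times n$ matrices describes the
product of $1+X$ and $1+Y$. Here $\Phi_r$ is the $r$th Frobenius
kernel of $GL_n$. A faithful representation embeds any infinitesimal
group scheme in such a $\Phi_r$.
\end{example}

\section{Enveloping algebras of height $r$}

By \eqref{E1.3.1} we have $V(a)V(b)=pV(ab)$, and hence
$(VW(T))^n\subset V^nW(T)$. If $a\in I_r(T)$, then $a^{p^r}\in VW(T)$,
so $a$ is nilpotent modulo every $V^nW(T)$. Power series over
$\mathbb Z_p$ may therefore be evaluated at elements of $I_r(T)$. Those
without constant term take values in $I_r(T)$.

\begin{definition}
\label{def2.1}
Let $\widetilde\Phi_r$ be the affine group scheme
$T\mapsto I_r(T)^d$ with product $\Phi$. Its coordinate ring is
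$$\cO(\widetilde\Phi_r)=
k[a_{i,m}\mid 1\leq i\leq d,\ m\geq 0]/(a_{i,m}^{p^r}),$$
which we grade by giving $a_{i,m}$ weight $p^m$. The {\it enveloping
algebra of height $r$} is $U_r(\Phi)=\cO(\widetilde\Phi_r)^\vee$.
\end{definition}

So $U_r(\Phi)$ consists of the linear forms that vanish on all but
finitely many monomials. The next lemma shows that it is a Hopf
algebra.

\begin{lemma}
\label{lem2.2}
The algebra $\cO(\widetilde\Phi_r)$ satisfies the hypotheses of Lemma
\ref{lem1.3}, and $\Delta_0$ is the coproduct of the additive group
$I_r^d$.
\end{lemma}

\begin{proof}
Let $X,Y$ be the two universal points over
$T=\cO(\widetilde\Phi_r)^{\otimes 2}$. Then $\Delta(a_{i,m})$ is the
$m$th coordinate of the $i$th entry of $\Phi(X,Y)$. Let $\Phi^{(n)}$ be
the part of $\Phi$ of total degree $n$, and let $t$ be a variable. In
$W(T[t])^d$ we have
$$\Phi([t]X,[t]Y)=[t]\Bigl(X+Y+\sum_{n\geq 2}[t]^{n-1}
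\Phi^{(n)}(X,Y)\Bigr).$$
We compare $m$th coordinates of $i$th entries using \eqref{E1.3.1}. On
the left, the coefficient of $t^n$ is the weight $n$ part of
$\Delta(a_{i,m})$. On the right we obtain $t^{p^m}$ times a polynomial
in $t$, whose value at $t=0$ is the $m$th coordinate of $X_i+Y_i$.
This proves the assertions about $\Delta$ on algebra generators, and
hence in general. The counit is evaluation at $0$, so it kills all
elements of positive weight.
\end{proof}

\begin{theorem}[PBW theorem]
\label{thm2.3}
Let $U=U_r(\Phi)$.
\begin{enumerate}
\item
$U$ is an irreducible cocommutative Hopf algebra. The algebra $\gr U$
is a commutative polynomial ring with $d$ generators in each of the
weights $1,p,\ldots,p^{r-1}$.
\item
The annihilator $Z\subset U$ of the ideal $(a_{i,m}\mid m<r)$ is a
central Hopf subalgebra. It is a polynomial ring in $rd$ variables,
and $U$ is a free $Z$-module of rank $p^{r^2d}$.
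\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemmas \ref{lem1.3} and \ref{lem2.2}, $\gr U$ is the $d$th
tensor power of the graded dual of the Hopf algebra $\cO(I_r)$. That
dual is computed in Proposition \ref{pro6.1} of the Appendix.

(2) The ideal defines the subscheme $(V^rI_r)^d$ of
$\widetilde\Phi_r$. For $a,b\in I_r(T)$, \eqref{E1.3.1} gives
$$a\,V^r(b)=V^r(F^r(a)\,b)=0.$$
Hence $\Phi(X,Y)=X+Y=\Phi(Y,X)$ for $X\in I_r(T)^d$ and
$Y\in(V^rI_r(T))^d$. So $(V^rI_r)^d$ is a central subgroup, and $V^r$
identifies it with the additive group $I_r^d$. Dually, $Z$ is a central
Hopf subalgebra. By Proposition \ref{pro6.1}, $Z\cong\gr Z$ is a
polynomial ring with $d$ generators in each of the weights
$p^r,\ldots,p^{2r-1}$.

By Lemma \ref{lem1.2}(1), $\gr U$ is free over $\gr Z$. The weights of
a homogeneous basis are counted by
$$\frac{H_{\gr U}(t)}{H_{\gr Z}(t)}=
\prod_{m=0}^{r-1}\left(\frac{1-t^{p^{m+r}}}{1-t^{p^m}}\right)^d,$$
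a polynomial whose value at $t=1$ is $p^{r^2d}$. This basis lifts to a
basis of $U$ over $Z$.
\end{proof}

\begin{example}
\label{ex2.4}
Let $r=1$. The forms dual to the $a_{i,0}$ span the Lie algebra
$\mathfrak g$ of $\Phi$ over $k$. By Theorem \ref{thm2.3}(1), the map
$U(\mathfrak g)\to U_1(\Phi)$ is an isomorphism on associated graded
algebras. Hence $U_1(\Phi)=U(\mathfrak g)$.
\end{example}

\section{Covers of infinitesimal group schemes}

Fix a closed subgroup scheme $G$ of $\Phi_r$. By Example \ref{ex1.4},
every infinitesimal group scheme arises in this way. Let
$\widetilde G$ be the inverse image of $G$ under the homomorphism
$\widetilde\Phi_r\to\Phi_r$, $X\mapsto X_0$. Then
\begin{equation}\label{E3.0.1}\tag{E3.0.1}
\cO(\widetilde G)=\cO(G)\otimes
k[a_{i,m}\mid 1\leq i\leq d,\ m\geq 1]/(a_{i,m}^{p^r}).
\end{equation}
Let $R_G$ be the set of elements of $U_r(\Phi)$ that vanish on the
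ideal of $\widetilde G$. That ideal is a Hopf ideal, so $R_G$ is a Hopf
subalgebra. It contains $Z$, because $(V^rI_r)^d\subset\widetilde G$.

The products of a basis of $\cO(G)$ with the monomials form a basis of
\eqref{E3.0.1}. Since $\cO(\Phi_r)$ is finite dimensional, $R_G$
consists exactly of the linear forms on $\cO(\widetilde G)$ that have
finite support on this basis.

We now interpolate between $\widetilde G$ and $G$. The map
$x\mapsto x^p$ respects the group law, because $\Phi$ modulo $p$ has
coefficients in $\mathbb F_p$. So for $0\leq j\leq r$ there is a group
scheme
$$G^j(T)=\{(x,Y)\in G(T)\times I_{r-j}(T)^d\mid Y_0=x^{p^j}\},$$
with product $\Phi$ in both components. The maps
$(x,Y)\mapsto(x,FY)$ give homomorphisms
$$\widetilde G=G^0\longrightarrow G^1\longrightarrow\cdots
\longrightarrow G^r=G.$$
If $b_{i,m}$ denotes the $m$th coordinate of the $i$th entry of $Y$,
then
$$\cO(G^j)=\cO(G)\otimes
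k[b_{i,m}\mid 1\leq i\leq d,\ m\geq 1]/(b_{i,m}^{p^{r-j}}).$$
This embeds as a Hopf subalgebra of $\cO(\widetilde G)$ by
$b_{i,m}\mapsto a_{i,m}^{p^j}$, and the image is spanned by a subset of
our basis. Let $R^j$ be the image of $R_G$ under restriction to
$\cO(G^j)$. It is a Hopf subalgebra of the finite dual of $\cO(G^j)$,
and it consists of all forms of finite support. We obtain surjective
Hopf algebra maps
\begin{equation}\label{E3.0.2}\tag{E3.0.2}
R_G=R^0\longrightarrow R^1\longrightarrow\cdots\longrightarrow R^r=kG.
\end{equation}

Fix $j<r$, and let $T[\eta]$ be the ring of dual numbers over $T$, with
$\eta^2=0$. For $v\in T^d$ put
$$\tau_v=(0,V[\eta v])\in G^j(T[\eta]).$$
This point is a tangent vector at the identity. It defines a map
$z_v:\cO(G^j)\to T$ by $f(\tau_v)=\varepsilon(f)+\eta\,z_v(f)$, and
$z_v$ is $T$-linear in $v$. For $v\in k^d$ the form $z_v$ is a
primitive element of $R^j$. Let $M^j=\{z_v\mid v\in k^d\}$.

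\begin{lemma}
\label{lem3.1}
The Hopf kernel of $R^j\to R^{j+1}$ is the symmetric algebra on the
$d$-dimensional space $M^j$.
\end{lemma}

\begin{proof}
A form $u\in R^j$ is in the Hopf kernel if and only if
$u(fg)=u(f)\varepsilon(g)$ for all $f\in\cO(G^j)$ and
$g\in\cO(G^{j+1})$. This says that $u$ factors through
$$\cO(N)=k[b_{i,m}\mid 1\leq i\leq d,\ m\geq 1]/(b_{i,m}^p),$$
where $N$ is the kernel of $G^j\to G^{j+1}$. We have
$N(T)=\{(0,VY)\mid Y\in I_1(T)^d\}$. For $a,b\in I_1(T)$,
\begin{equation}\label{E3.1.1}\tag{E3.1.1}
V(a)V(b)=V(FV(a)\,b)=V(VF(a)\,b)=0.
\end{equation}
So $V$ is an isomorphism from the additive group $I_1^d$ onto $N$.
Apply Proposition \ref{pro6.1} with $r=1$. It shows that the forms of
finite support on $\cO(N)$ make up the polynomial ring on the forms
dual to $b_{1,1},\ldots,b_{d,1}$. These are the $z_v$ for the standard
basis vectors $v$.
\end{proof}

Recall that the adjoint action of a Hopf algebra is
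$(\ad h)(z)=\sum h_1zS(h_2)$. Let $\rho_j$ be the representation
$x\mapsto\Ad(x^{p^{j+1}})$ of $G$ on $k^d$. We regard it as an
$R^j$-module through \eqref{E3.0.2}.

\begin{lemma}
\label{lem3.2}
For $h\in R^j$ and $v\in k^d$ we have $(\ad h)(z_v)=z_{\rho_j(h)v}$.
\end{lemma}

\begin{proof}
Let $g=(x,Y)\in G^j(T)$. By \eqref{E3.1.1}, the product of any two
entries of $V[\eta v]$ is zero. So \eqref{E1.3.2} gives
$$g\,\tau_v\,g^{-1}=(0,\Ad(Y)\,V[\eta v]).$$
Let $c\in W(T)$ and $s,s'\in T$. Since $\eta^2=0$, \eqref{E1.3.1} and
the homogeneity of Witt vector addition give
$$c\,V[\eta s]=V(F(c)[\eta s])=V[\eta\,c_0^p\,s],\qquad
[\eta s]+[\eta s']=[\eta(s+s')].$$
The zeroth coordinates of the entries of $\Ad(Y)$ form the matrix
$\Ad(x^{p^j})$. Raising its entries to the $p$th power gives
$\rho_j(x)$. Therefore
$$g\,\tau_v\,g^{-1}=\tau_{\rho_j(x)v}.$$
Take $g$ to be the universal point, with $T=\cO(G^j)$, and evaluate
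$f\in\cO(G^j)$ on both sides. Comparing coefficients of $\eta$, we get
$$\sum f_1S(f_3)\,z_v(f_2)=z_{\rho_j(x)v}(f)$$
in $\cO(G^j)$. Now apply the linear form $h$. The left side becomes
$((\ad h)(z_v))(f)$, and the right side becomes $z_{\rho_j(h)v}(f)$.
\end{proof}

\begin{theorem}
\label{thm3.3}
Let $G$ be an infinitesimal group scheme, embedded in $\Phi_r$.
\begin{enumerate}
\item
$R_G$ is an irreducible cocommutative Hopf algebra, and $\gr R_G$ is a
polynomial ring in $rd$ variables. Consequently $R_G$ is a noetherian
domain of global dimension at most $rd$. It is free of finite rank
over the central polynomial Hopf subalgebra $Z$.
\item
In the chain $R_G=R^0\to\cdots\to R^r=kG$ we have
$R^{j+1}=R^j/M^jR^j$. The space $M^j$ is stable under the adjoint
action, and it generates a polynomial ring in $d$ variables over which
$R^j$ is free.
\item
If $G$ is unipotent, then the kernel of $R_G\to kG$ is generated by a
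regular centralizing sequence of length $rd$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Give $R_G$ the filtration induced from $U=U_r(\Phi)$. Then
$\gr Z\subset\gr R_G\subset\gr U$ are graded Hopf subalgebras. By
Theorem \ref{thm2.3} and Lemma \ref{lem1.2}(3), $\gr R_G$ is a
polynomial ring. It is finite over $\gr Z$, so it has $rd$ variables.
Being a noetherian domain, and an upper bound on global dimension, both
pass from $\gr R_G$ to $R_G$. Finally, $R_G$ is free over $Z$ by Lemma
\ref{lem1.2}(1). Its rank is finite because it lies in $U$.

(2) This follows from Lemmas \ref{lem1.2}(1,2), \ref{lem3.1} and
\ref{lem3.2}.

(3) The only simple $kG$-module is the trivial one. So by Lemma
\ref{lem3.2}, $M^j$ has a basis $z_1,\ldots,z_d$ such that
\begin{equation}\label{E3.3.1}\tag{E3.3.1}
(\ad h)(z_i)\in\varepsilon(h)z_i+\sum_{l<i}kz_l
\qquad\text{for all }h\in R^j.
\end{equation}
Put $J_i=\sum_{l\leq i}z_lR^j$. Then
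$$hz_i=\sum(\ad h_1)(z_i)\,h_2\in z_ih+J_{i-1}.$$
By induction each $J_i$ is a two-sided ideal, and $z_i$ is central
modulo $J_{i-1}$. By part (2), $R^j/J_{i-1}$ is a free left module over
$k[z_i,\ldots,z_d]$. Hence $z_i$ is a non-zero-divisor in it. Also
$R^j/J_d=R^{j+1}$. Lift these sequences to $R_G$ and concatenate them
in the order $j=0,\ldots,r-1$.
\end{proof}

\begin{corollary}
\label{cor3.4}
The group algebra of an infinitesimal group scheme is a Hopf factor of
a finite dimensional cocommutative Hopf algebra that is integrable in
the sense of \cite{NP}.
\end{corollary}

\begin{proof}
The Hopf algebra $R_G/Z^+R_G$ is finite dimensional and integrable by
Theorem \ref{thm3.3}(1). It maps onto $kG$, because $(V^rI_r)^d$ has
trivial image in $G$.
\end{proof}

\section{Classical complete intersections}

We now add a grading. Call $\Phi$ {\it homogeneous} if there are
positive integers $w_1,\ldots,w_d$ such that the $i$th entry of $\Phi$
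is homogeneous of degree $w_i$ when $\deg X_l=\deg Y_l=w_l$. In that
case $\cO(\Phi_r)$ is a connected graded Hopf algebra. Degree is
distinct from the weight used in Section 2.

\begin{lemma}
\label{lem4.1}
Let $B$ be a finite dimensional connected graded cocommutative Hopf
algebra. Then there are a homogeneous law $\Phi$, an integer $r$, and
a surjection of graded Hopf algebras $\cO(\Phi_r)\to B^*$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis $v_1,\ldots,v_n$ of $B$, of degrees
$e_1,\ldots,e_n$. Define $c_{il}\in B^*$ by $hv_l=\sum_ic_{il}(h)v_i$.
The $c_{il}$ span $B^*$, since the regular module is faithful. They
satisfy $\Delta(c_{il})=\sum_mc_{im}\otimes c_{ml}$, and $c_{il}$ has
degree $e_i-e_l$.

As $B$ is connected, the matrix $(c_{il})$ equals $1+x$, where
$x_{il}=0$ unless $e_i>e_l$. Matrices of this shape are closed under
multiplication. Let $\Phi$ be the law $X+Y+XY$ on them. It is
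homogeneous, with degrees $e_i-e_l$. Choose $r\geq1$ so that $p^r$
exceeds the top degree of $B$. Then $x_{il}^{p^r}=0$, and $x$ defines
the required surjection.
\end{proof}

\begin{theorem}
\label{thm4.2}
Every finite dimensional connected graded cocommutative Hopf algebra
$B=kG$ is a cci. More precisely, take any surjection as in Lemma
\ref{lem4.1}. Then $R_G$ is a connected graded Hopf algebra and a
noetherian AS regular domain of dimension $rd$. The algebra $B$ is its
factor by a regular centralizing sequence of homogeneous elements of
degrees
$$p^jw_i,\qquad 1\leq i\leq d,\quad 1\leq j\leq r.$$
\end{theorem}

\begin{proof}
Set $\deg a_{i,m}=p^mw_i$. For a unit $t$, the map
$(X_i)\mapsto([t^{w_i}]X_i)$ is an automorphism of $\widetilde\Phi_r$,
because $\Phi$ is homogeneous. By \eqref{E1.3.1} it multiplies
$a_{i,m}$ by $t^{p^mw_i}$. Hence degree makes $\cO(\widetilde\Phi_r)$ a
connected graded Hopf algebra with finite dimensional components.

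The ideal of $\widetilde G$ is homogeneous, and the subalgebras
$\cO(G^j)$ are graded. Their bases can be chosen homogeneous, so $R^j$
is the graded dual of $\cO(G^j)$. Thus \eqref{E3.0.2} is a chain of
connected graded Hopf algebras.

The space $M^j$ has a homogeneous basis of degrees $p^{j+1}w_i$. List
it in weakly decreasing order of degree. The adjoint action of an
element of positive degree raises degrees, so \eqref{E3.3.1} holds. The
proof of Theorem \ref{thm3.3}(3), with homogeneous lifts, now gives the
required sequence.

By Theorem \ref{thm3.3}(1), $R=R_G$ is a noetherian domain of finite
Gelfand-Kirillov dimension and of global dimension at most $rd$. Apply
the Rees lemma \cite[Section 3.4]{Le} once for each term of the
sequence. On either side it gives
$$\Ext^i_R(k,R)\cong\Ext^{i-rd}_B(k,B).$$
A finite dimensional Hopf algebra is Frobenius. So the right side is
one dimensional for $i=rd$ and zero otherwise. Hence $R$ is AS regular
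of dimension $rd$.
\end{proof}

The theorem extends to crossed products $C\#_\sigma B$, for which we
refer to \cite[Chapter 7]{Mo}. We call a crossed product {\it graded}
if the weak action and the invertible cocycle $\sigma$ preserve
degrees.

\begin{corollary}
\label{cor4.3}
Let $B$ be as in Theorem \ref{thm4.2}, and let $C$ be a noetherian AS
regular algebra. Then every graded crossed product $C\#_\sigma B$ is a
cci.
\end{corollary}

\begin{proof}
Pull back the weak action and the cocycle along $R^j\to B$. This gives
graded crossed products $D^j=C\#_\sigma R^j$, with
$D^r=C\#_\sigma B$. If $z$ lies in the Hopf kernel of $R^j\to B$, the
multiplication rule reduces to
$$(1\#z)(c\#h)=c\#zh,\qquad (c\#h)(1\#z)=c\#hz.$$
Hence the sequence of Theorem \ref{thm4.2} remains regular centralizing
in $D^0$, and the factor ring is $D^r$.

It remains to see that $D^0$ is noetherian and AS regular. The same
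formulas show that it contains the polynomial extension $C\otimes Z$,
which is noetherian and AS regular. Clearly $D^0$ is a finite left
module over this subalgebra. The product $(1\#h)(c\#1)$ equals $c\#h$
plus terms whose second factor has lower degree, so $D^0$ is also a
finite right module. Therefore $D^0$ is noetherian of finite
Gelfand-Kirillov dimension, and it satisfies the $\chi$-condition
\cite[Theorems 8.1 and 8.3]{AZ}. By \cite{LL},
$$\gldim D^0\leq\gldim C+\gldim R_G<\infty.$$
A noetherian connected graded algebra of finite global dimension that
satisfies $\chi$ is AS regular \cite[Theorem 0.3]{Zh}.
\end{proof}

\begin{example}
\label{ex4.4}
Let $k=\mathbb F_2$, and let $\mathcal A(n)$ be the subalgebra of the
Steenrod algebra generated by $Sq^1,Sq^2,\ldots,Sq^{2^n}$. By
\cite{Mi} its dual is
$$k[\xi_1,\ldots,\xi_{n+1}]/(\xi_i^{2^{n+2-i}}),\qquad
\Delta(\xi_i)=\sum_l\xi_{i-l}^{2^l}\otimes\xi_l,$$
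where $\xi_0=1$ and $\deg\xi_i=2^i-1$. The unitriangular matrix
$(\xi_{i-l}^{2^l})_{0\leq l\leq i\leq n+1}$ gives a surjection as in
Lemma \ref{lem4.1}, with $d=\binom{n+2}{2}$ and $r=n+1$. So
$\mathcal A(n)$ is a cci in an AS regular Hopf algebra of dimension
$(n+1)\binom{n+2}{2}$. For $\mathcal A(1)$ the sequence has degrees
$6,4,2,12,8,4$, and
$$H_{R_G}(t)=
\frac{1}{(1-t)(1-t^2)(1-t^3)(1-t^4)(1-t^8)(1-t^{12})}.$$

On the other hand, $\mathcal A(1)$ is not a factor of any noetherian AS
regular algebra by a regular sequence of central homogeneous elements.
If it were, then $E=\Ext^*_{\mathcal A(1)}(k,k)$ would be a finite
module over the subalgebra generated by $E^2$. This is Gulliksen's
theorem \cite{Gu}; see \cite{NP} for the noncommutative version. But
$E^2$ is spanned by $h_0^2$ and the nilpotent class $h_1^2$, while $E$
has Krull dimension two \cite[Section 3.1]{Rav}.
\end{example}

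\section{Finite group schemes and fixed subrings}

Combining Theorem \ref{thm3.3} with the corresponding fact about finite
groups gives a cover of every finite group scheme.

\begin{theorem}
\label{thm5.1}
Suppose $k$ is algebraically closed. Every finite dimensional
cocommutative Hopf algebra is a Hopf factor of a cocommutative Hopf
algebra $R$ that is a noetherian domain, has finite global dimension,
and is a finite module over an affine central subalgebra.
\end{theorem}

\begin{proof}
Let the Hopf algebra be $kG$. Then $G=N\rtimes P$, where $N$ is
infinitesimal and $P$ is a finite group. The regular module $kG$ is
free over $kP$, so it has a basis permuted by $P$. This basis embeds
$G$ in $GL_n$ in such a way that $P$ consists of permutation matrices.
Moreover $N\subset\Phi_r$ for some $r$, with $\Phi$ as in Example
\ref{ex1.4}.

Conjugation by a permutation matrix is an automorphism of
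$\widetilde\Phi_r$ that permutes the coordinates. Hence $P$ acts on
$R_N$ by Hopf algebra automorphisms. This action preserves $Z$ and is
compatible with $R_N\to kN$.

By \cite{AK} there is a torsion-free group $\Gamma$ with a finitely
generated abelian normal subgroup $L$ such that $\Gamma/L=P$. Put
$R=R_N\#k\Gamma$. This cocommutative Hopf algebra maps onto
$kN\#kP=kG$. It is finite over $Z\otimes kL$, and hence over the affine
central subalgebra $(Z\otimes kL)^P$. In particular it is noetherian.

The group $\Gamma$ has finite cohomological dimension, so
$\gldim R\leq\gldim R_N+\gldim k\Gamma$ is finite \cite{LL}. Finally,
$R$ embeds in the skew group ring of $\Gamma$ over the division ring of
fractions of $R_N$. A crossed product of a division ring by a
torsion-free virtually abelian group is a domain \cite{KLM}. So $R$ is
a domain.
\end{proof}

A finite group $G$ is a {\it dual reflection group} if $\cO(G)$ acts
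inner faithfully, preserving degrees, on a noetherian AS regular domain
with AS regular fixed subring \cite{KKZ3}. Our last result says that
for infinitesimal group schemes this Shephard-Todd-Chevalley property
imposes no restriction.

\begin{theorem}
\label{thm5.2}
Let $G$ be an infinitesimal group scheme. Then $\cO(G)$ acts
faithfully, preserving degrees, on a noetherian AS regular domain $A$
whose fixed subring $A^{\cO(G)}$ is AS regular.
\end{theorem}

\begin{proof}
Let $A=\bigoplus_n(\cF_n\cap R_G)\,s^n\subset R_G[s]$ be the Rees
algebra. The element $s$ is a central non-zero-divisor, and
$A/(s)=\gr R_G$ is a polynomial ring by Theorem \ref{thm3.3}(1). Hence
$A$ is a noetherian AS regular domain.

Let $\pi:R_G\to kG$ be the projection. The coaction
$(\mathrm{id}\otimes\pi)\Delta$ is an algebra map. It preserves each
$\cF_n\cap R_G$, since these spaces are subcoalgebras. So the rule
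$$f\cdot(us^n)=\sum \pi(u_2)(f)\,u_1s^n$$
makes $A$ a graded $\cO(G)$-module algebra. The action is faithful,
because $\varepsilon(f\cdot u)=\pi(u)(f)$ and $\pi$ is onto.

The fixed subring is the Rees algebra of the Hopf kernel of $\pi$. As
in the proof of Lemma \ref{lem3.1}, this Hopf kernel consists of the
forms in $R_G$ that factor through the kernel of $\widetilde G\to G$.
So it is $R_{\{1\}}$, for the trivial subgroup $\{1\}$ of $\Phi_r$. Its
Rees algebra is AS regular by the first paragraph.
\end{proof}

\begin{question}
\label{que5.3}
\begin{enumerate}
\item
Does Theorem \ref{thm4.2} hold without cocommutativity?
\item
Are the finite Hopf subalgebras of the Steenrod algebra at an odd prime
ccis? They are cocommutative only with the sign rule, so Theorem
\ref{thm4.2} does not cover them in general.
\end{enumerate}
\end{question}

\section{Appendix}

Here we treat the additive group $I_r$. The result can be read off from
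Cartier duality for Witt vectors \cite{De}; we give a direct proof.

\begin{proposition}
\label{pro6.1}
Grade the Hopf algebra $\cO(I_r)=k[a_0,a_1,\ldots]/(a_m^{p^r})$ by
weight. Its graded dual is a polynomial ring $k[y_0,\ldots,y_{r-1}]$,
where $y_j$ has weight $p^j$ and $y_0$ is dual to $a_0$.
\end{proposition}

\begin{proof}
We first show that the primitive elements of $\cO(I_r)$ are spanned by
the $a_0^{p^j}$ with $j<r$. Let $f\neq0$ be a homogeneous primitive
element, viewed as an additive function on $I_r$. Let $m$ be the
largest index such that $a_m$ occurs in $f$. Since
$a\equiv\sum_{i\leq m}V^i[a_i]$ modulo $V^{m+1}W$, we have
$$f=\sum_{i\leq m}f_i(a_i),\qquad f_i(x)=f(V^i[x]).$$
By homogeneity $f_m=cx^q$, with $c\neq0$ and $0<q<p^r$.

We compute over $k[x,y]/(x^{p^r},y^{p^r})$, using
$$[x]+[y]=(x+y,\,C(x,y),\,\ldots),\qquad
C(x,y)=\frac{x^p+y^p-(x+y)^p}{p}\in\mathbb Z[x,y].$$
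Applying $fV^m$ shows that $f_m$ is additive. So $q=p^j$ for some
$j<r$. Suppose that $m\geq1$. Then $f_{m-1}$ is a scalar multiple of
$x^{pq}$, so it is additive too. Applying $fV^{m-1}$ now gives
$c\,C(x,y)^q=0$. But $C(x,y)^q$ contains the monomial $x^{(p-1)q}y^q$
with coefficient $-1$, and both exponents are less than $p^r$. This
contradiction shows that $m=0$, as claimed.

The graded dual of $\cO(I_r)$ is a commutative connected graded
algebra. Its space of indecomposables is dual to the space of
primitives just found. So it is generated by elements
$y_0,\ldots,y_{r-1}$ of the stated weights. Its Hilbert series is that
of $\cO(I_r)$, namely
$$\prod_{m\geq0}\frac{1-t^{p^{m+r}}}{1-t^{p^m}}
=\prod_{j=0}^{r-1}\frac{1}{1-t^{p^j}}.$$
Hence the $y_j$ are algebraically independent.
\end{proof}

\end{document}
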